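# Compactness and Schatten Classes for the Friedrichs Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Friedrichs operator of a bounded plane domain is compact, for every domain with uniformly perfect complement, and hence for every finitely connected domain. Compactness holds exactly when each blow-up of the domain is a half-plane, the exterior of a parabola, or the complement of a subset of a line. For a simply connected domain this means that the derivative of the Riemann map is the exponential of a little Bloch function times a polynomial whose zeros are simple and lie on the unit circle. For $0<p<\infty$, the same factorization with the Besov space $B_p$ in place of the little Bloch space characterizes membership in the Schatten class $S_p$. No smoothness or rectifiability of the boundary is assumed.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded domain and let $dA$ be area measure divided by $\pi$. The Bergman space $A^p(\Omega)$ consists of the holomorphic functions in $L^p(\Omega,dA)$. If $P$ is the orthogonal projection onto $A^2(\Omega)$, then the *Friedrichs operator* is the antilinear contraction $Ff=P\bar f$ of $A^2(\Omega)$. Equivalently,
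$$\langle g,Ff\rangle=\int_\Omega fg\,dA .$$
It measures the angles between holomorphic and antiholomorphic functions. It also governs the constants in the inequalities of Korn and Babuška–Aziz [HP], and it relates the harmonic Bergman kernel to the holomorphic one [Ja].

The question of when $F$ is compact goes back to Friedrichs [F]. He proved compactness for smooth boundaries, and showed that a corner of angle $\alpha$ puts $|\sin\alpha|/\alpha$ in the essential spectrum of $|F|$. The operator has finite rank exactly for quadrature domains; see Shapiro [Sh] and Putinar and Shapiro [PS]. For simply connected domains, Lin and Rochberg [LR] identified $F$ with a small Hankel operator on the disc $\mathbb D$ and found smoothness conditions that put it in the Schatten class $S_p$. Such conditions are not necessary, since $F$ has finite rank for the cardioid. As far as we know, no geometric description of the domains with compact or Schatten class Friedrichs operator has been given, even in the simply connected case.

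We give such descriptions here. Write $K=\mathbb C\setminus\Omega$ and $d(w)=\operatorname{dist}(w,K)$. We say that $K$ is *uniformly perfect* if there is $c>0$ such that $K$ meets $\{w: cr\le|w-z|\le r\}$ for all $z\in K$ and $r>0$. Every bounded finitely connected domain has this property once its isolated boundary points are filled in, and filling them in does not change $A^2(\Omega)$.

**Definition 1.1.** Let $w_n\in\Omega$ with $d(w_n)\to0$, and put $\Omega_n=(\Omega-w_n)/d(w_n)$. Suppose that the complements of $\Omega_n$ converge to a closed set $K_\infty$, in the sense that their distance functions converge locally uniformly. The component $\Omega_\infty$ of $\mathbb C\setminus K_\infty$ containing $0$ is called a *limit domain* of $\Omega$.

Every sequence with $d(w_n)\to0$ has a subsequence of this kind, and then $\Omega_n\to\Omega_\infty$ in the sense of Carathéodory with respect to $0$.

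**Theorem 1.2.** *Let $\Omega$ be a bounded domain with uniformly perfect complement. Then $F$ is compact if and only if every limit domain of $\Omega$ is a half-plane, the exterior of a parabola, or the complement of a proper closed subset of a line.*

For simply connected domains this local condition has a rigid global form. Recall that a holomorphic function $g$ on $\mathbb D$ lies in the little Bloch space $\mathcal B_0$ if $(1-|z|^2)g'(z)\to0$ as $|z|\to1$.

**Theorem 1.3.** *Let $\varphi$ map $\mathbb D$ conformally onto a bounded domain $\Omega$. Then $F$ is compact if and only if*
$$\varphi'(z)=e^{g(z)}\prod_{j=1}^{n}(1-\bar\zeta_jz),\tag{1.1}$$
*where $n\ge0$, the $\zeta_j$ are distinct points of the unit circle, and $g\in\mathcal B_0$.*

Thus the boundary must be asymptotically flat, as seen from inside, except at finitely many inward cusps.

For $0<p<\infty$, the Besov space $B_p\subset\mathcal B_0$ consists of the holomorphic $g$ with
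$$\int_{\mathbb D}|g^{(m)}(z)|^p(1-|z|^2)^{mp-2}\,dA(z)<\infty$$
for one, and then every, integer $m>1/p$.

**Theorem 1.4.** *Let $\varphi$ map $\mathbb D$ conformally onto a bounded domain $\Omega$, and let $0<p<\infty$. Then $F\in S_p$ if and only if (1.1) holds with $n\ge0$, distinct unimodular $\zeta_j$, and $g\in B_p$.*

For a quasidisc one has $|\varphi'(z)|\ge c(1-|z|)^\kappa$ with some $\kappa<1$ [Po2, Chapter 5], which forces $n=0$. Its boundary is asymptotically conformal exactly when $\log\varphi'\in\mathcal B_0$ [Po2, Chapter 11], and it is a Weil–Petersson curve exactly when $\log\varphi'\in B_2$ [TT]. This gives the following.

**Corollary 1.5.** *The Friedrichs operator of a bounded quasidisc is compact if and only if the boundary is asymptotically conformal. It is Hilbert–Schmidt if and only if the boundary is a Weil–Petersson curve.*

The analogue of Corollary 1.5 for the Grunsky operator is known [Jo, TT]. Testing compactness on limits along sequences that leave the domain is a standard device for Bergman space operators, as in [Su, IMW]. Here the domain itself changes in the limit, and we identify it by Sakai's classification of null quadrature domains [Sa].

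Section 2 contains the proof of Theorem 1.2. In Section 3 we follow the limit domains across scales and obtain Theorem 1.3. Section 4 is devoted to Theorem 1.4, and Section 5 records what remains open.

## 2. Uniformly perfect case

Throughout this section $\Omega$ is bounded and $K$ is uniformly perfect. Each set $K_\infty$ in Definition 1.1 is then uniformly perfect as well, and in particular unbounded. Functions are extended by zero outside their domains. We use five classical results.

**(A)** A uniformly perfect set has positive logarithmic capacity in every disc centered on it [Po1]. Moreover, Hardy's inequality $\|u/d\|_2\le C\|\nabla u\|_2$ holds for $u\in C_c^\infty(\Omega)$ [An]. By scaling, it holds on each $\Omega_n$ with the same constant.

**(B)** If $\Lambda\subset\mathbb C$ is closed and unbounded, then the rational functions that are integrable on $\mathbb C$ and have their poles in $\Lambda$ are dense in $A^1(\mathbb C\setminus\Lambda)$ [B].

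**(C)** A domain $D$ is a *null quadrature domain* if $\int_Dh\,dA=0$ for all $h\in A^1(D)$. These are exactly the half-planes, the exteriors of ellipses (including circles), the exteriors of parabolas, and the complements of proper closed subsets of lines [Sa].

**(D)** If hyperbolic domains $D_n$ converge in the sense of Carathéodory, with respect to $0$, to a hyperbolic domain $D$, then the universal covering maps normalized by $\varphi_n(0)=0$ and $\varphi_n'(0)>0$ converge locally uniformly to the normalized covering map of $D$ [H].

**(E)** If $\varphi:\mathbb D\to D$ is a universal covering map, then the Poincaré series
$$\Theta k(w)=\sum_{\varphi(z)=w}\frac{k(z)}{\varphi'(z)^2}$$
maps $A^1(\mathbb D)$ onto $A^1(D)$ [K, Chapter III].

We first show that the Bergman space of a limit domain can be approximated from $\Omega$.

**Lemma 2.1.** *For every $f\in A^2(\Omega_\infty)$ there are $f_n\in A^2(\Omega_n)$ with $f_n\to f$ in $L^2(\mathbb C)$.*

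*Proof.* Let $d_n$ and $d_\infty$ be the distances to $\mathbb C\setminus\Omega_n$ and to $K_\infty$. Note that $d_\infty(z)\le1+|z|$. Fix a Lipschitz function $0\le\theta\le1$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and define on $\Omega_\infty$
$$\chi(z)=\theta\big(d_\infty(z)/\epsilon\big)\big(1-\theta(\epsilon|z|)\big).$$
This function has compact support in $\Omega_\infty$, and $d_\infty|\nabla\chi|\le C$ uniformly for $0<\epsilon<1$. It equals $1$ near any given compact subset of $\Omega_\infty$ once $\epsilon$ is small.

For large $n$, the support of $\chi$ lies in $\Omega_n$ and $d_n\le2d_\infty$ on it. By Weyl's lemma, the functions $\partial u$ with $u\in C_c^\infty(\Omega_n)$ are dense in $L^2(\Omega_n)\ominus A^2(\Omega_n)$. Since $\|\nabla u\|_2=2\|\partial u\|_2$, (A) gives
$$|\langle\chi f,\partial u\rangle|=\Big|\int f\,\bar\partial\chi\,\bar u\,dA\Big|\le C\|d_\infty f\nabla\chi\|_2\,\|\partial u\|_2 .$$
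Hence
$$\limsup_{n\to\infty}\operatorname{dist}\big(f,A^2(\Omega_n)\big)\le\|(1-\chi)f\|_2+C\|d_\infty f\nabla\chi\|_2 .$$
The right side tends to $0$ with $\epsilon$, by dominated convergence. ∎

**Proposition 2.2.** *If $F$ is compact, then every limit domain is a null quadrature domain.*

*Proof.* Let $f,g\in A^2(\Omega_\infty)$ and choose $f_n,g_n$ by Lemma 2.1. The functions
$$\tilde f_n(w)=\frac1{d(w_n)}\,f_n\Big(\frac{w-w_n}{d(w_n)}\Big)$$
belong to $A^2(\Omega)$. They tend weakly to $0$, because $f_n$ converges in $L^2(\mathbb C)$ and $d(w_n)\to0$. Defining $\tilde g_n$ in the same way, we get
$$\int_{\Omega_\infty}fg\,dA=\lim_{n\to\infty}\langle\tilde g_n,F\tilde f_n\rangle=0.\tag{2.1}$$

Now let $a_1,\dots,a_4$ be distinct points of $K_\infty$. By (A) there are probability measures $\sigma_j$ of finite logarithmic energy, supported on $K_\infty$ and as near to $a_j$ as we please. The Cauchy transforms of $\sigma_1-\sigma_2$ and $\sigma_3-\sigma_4$ lie in $L^2(\mathbb C)$, since these measures have finite energy and total mass zero. Apply (2.1) to their restrictions to $\Omega_\infty$. The function
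$$\Big(\frac1{z-b_1}-\frac1{z-b_2}\Big)\Big(\frac1{z-b_3}-\frac1{z-b_4}\Big)$$
depends continuously in $L^1(\mathbb C)$ on the distinct points $b_1,\dots,b_4$. We may therefore use Fubini's theorem and shrink the supports, which gives
$$\int_{\Omega_\infty}\frac{r(z)}{z-a_4}\,dA(z)=0,\qquad r(z)=\frac1{(z-a_1)(z-a_2)(z-a_3)} .$$

It follows that
$$\int_{\Omega_\infty}r\,dA=\int_{\Omega_\infty}\frac{z\,r(z)}{z-a_4}\,dA(z).$$
The right side is $O(|a_4|^{-1}\log|a_4|)$ as $a_4\to\infty$ in $K_\infty$, so $\int_{\Omega_\infty}r\,dA=0$. The functions $r$ span the integrable rational functions with poles in $K_\infty$, and (B) completes the proof. ∎

For the converse we need a scalar function that controls $F$. For $w\in\Omega$, let $\varphi_w:\mathbb D\to\Omega$ be the covering map with $\varphi_w(0)=w$ and $\varphi_w'(0)>0$, and set
$$\beta(w)=3\int_{\mathbb D}\frac{\overline{\varphi_w'}}{\varphi_w'}\,dA .$$
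If $\Omega$ is simply connected, then $\beta(w)=3\langle k_w,Fk_w\rangle$, where $k_w$ is the normalized Bergman kernel. So $\beta$ plays the role of a Berezin transform. The next lemma is the classical Ahlfors–Bers replacement of a Beltrami differential by a harmonic one, applied to the constant $1$.

**Lemma 2.3.** *For every $h\in A^1(\Omega)$ we have $\int_\Omega h\,dA=\int_\Omega\beta h\,dA$.*

*Proof.* Fix a covering map $\varphi$ and put $\mu=\overline{\varphi'}/\varphi'$. For bounded $\gamma$ and $k\in A^1(\mathbb D)$, a change of variables gives
$$\int_\Omega\gamma\,\Theta k\,dA=\int_{\mathbb D}(\gamma\circ\varphi)\,\mu k\,dA.\tag{2.2}$$
Let $\tau_a(z)=(a-z)/(1-\bar az)$. The map $\varphi_{\varphi(a)}$ is $\varphi\circ\tau_a$ precomposed with a rotation, and $\tau_a'(0)$ is real. Another change of variables therefore gives
$$\beta(\varphi(a))\,\mu(a)=3\int_{\mathbb D}\mu\,(\tau_a')^2\,dA=3\int_{\mathbb D}\frac{(1-|a|^2)^2\,\mu(z)}{(1-\bar az)^4}\,dA(z).$$
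Multiply by $k(a)$ and integrate in $a$. Fubini's theorem applies because $\int|\tau_a'|^2dA=1$. The reproducing formula for the weight $3(1-|a|^2)^2$ then yields
$$\int_{\mathbb D}(\beta\circ\varphi)\,\mu k\,dA=\int_{\mathbb D}\mu k\,dA.$$
By (2.2) this is the assertion for $h=\Theta k$, and by (E) every $h$ has that form. ∎

The following statement contains Theorem 1.2.

**Theorem 2.4.** *The following are equivalent.*

(a) *$F$ is compact.*

(b) *Every limit domain is a half-plane, the exterior of a parabola, or the complement of a proper closed subset of a line.*

(c) *$\beta(w)\to0$ as $d(w)\to0$.*

*Proof.* Proposition 2.2 and (C) show that (a) implies (b). The exterior of an ellipse cannot occur, because $K_\infty$ is unbounded.

Assume (b), and let $d(w_n)\to0$. After passing to a subsequence, $w_n$ defines a limit domain $\Omega_\infty$. By (D), the maps $(\varphi_{w_n}-w_n)/d(w_n)$ converge to a covering map $\varphi_\infty$ of $\Omega_\infty$. Dominated convergence and (2.2), applied on $\Omega_\infty$, give
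$$\beta(w_n)\to3\int_{\mathbb D}\frac{\overline{\varphi_\infty'}}{\varphi_\infty'}\,dA=3\int_{\Omega_\infty}\Theta1\,dA .$$
The last integral vanishes by (C). This proves (c).

If (c) holds, then multiplication by $\beta$ is compact from $A^2(\Omega)$ to $L^2(\Omega)$, by Montel's theorem. Lemma 2.3 says that $Ff=P(\overline{\beta f})$, so (a) holds. ∎

## 3. Simply connected case

From now on $\varphi$ maps $\mathbb D$ conformally onto a bounded domain $\Omega$, and $\psi=\varphi'$. We first express the limit domains in terms of $\varphi$.

Let $\mathbb H$ be the upper half-plane. Given $x_k\in\mathbb R$ and positive $y_k\to0$, put $w_k=\varphi(e^{ix_k-y_k})$ and
$$\Phi_k(\omega)=\frac{\varphi(e^{i(x_k+y_k\omega)})-w_k}{d(w_k)},\qquad\omega\in\mathbb H .$$
This is a Riemann map of $(\Omega-w_k)/d(w_k)$ fixing $0$, evaluated at $\tau_{e^{-y_k}}(e^{iy_k\omega})$. The latter expression tends to $(\omega-i)/(\omega+i)$. By Carathéodory's kernel theorem, a subsequence of $\Phi_k$ converges locally uniformly to a conformal map $\Phi$ of $\mathbb H$ onto a limit domain. We call $\Phi$ a *limit map*. Every limit domain is the image of a limit map.

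**Lemma 3.1.** *If $F$ is compact, then every limit map is a polynomial of degree at most two.*

*Proof.* By Theorem 2.4, a simply connected limit domain is a half-plane, the exterior of a parabola, or the complement of one ray or of two disjoint collinear rays. Up to an affine map of the target, $\Phi$ is therefore one of
$$M,\qquad(M+iv)^2\quad(v\ge0),\qquad M+1/M,$$
where $M$ is an automorphism of $\mathbb H$. In each case $\Phi$ is rational of degree at most two, with poles in $\mathbb R\cup\{\infty\}$. We must exclude real poles.

Let $\rho(a)=(1-|a|^2)|\psi(a)|$. By Koebe's theorems, $\rho\approx d\circ\varphi$ is bounded and $\log\rho$ is Lipschitz in the hyperbolic metric. There are $R<\infty$ and $r_0<1$ such that each $a$ with $|a|>r_0$ lies within hyperbolic distance $R$ of a point $a'$ with $\rho(a')\ge2\rho(a)$. Otherwise some limit domain would have bounded inradius, whereas every domain listed above contains a half-plane.

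Starting at any $a_0$ and repeating this step, we obtain a chain $a_0,\dots,a_l$ along which $\rho$ at least doubles at each step. Since $\rho$ is bounded, the chain ends with $|a_l|\le r_0$. The Lipschitz bound on $\log\rho$ shows that the hyperbolic distance from $a_i$ to $a_j$ lies between $c|i-j|$ and $R|i-j|$. Thus the chain is a quasi-geodesic with uniform constants. By the Morse lemma, the radius $[0,a_0]$ stays within a bounded distance of it. Consequently
$$\rho(a)\le C\rho(ta),\qquad a\in\mathbb D,\quad0\le t\le1 .$$
Passing to the limit, we obtain
$$y|\Phi'(x+iy)|\le Cs|\Phi'(x+is)|,\qquad x\in\mathbb R,\quad0<y\le s.$$
At a real pole $x$ of $\Phi$, the left side would tend to infinity as $y\to0$. ∎

Put $\Psi(\omega)=\psi(e^{i\omega})$ and
$$N(\omega)=i\,\operatorname{Im}\omega\,\frac{\Psi'(\omega)}{\Psi(\omega)},\qquad N_\lambda(\omega)=\frac{i\,\operatorname{Im}\omega}{\omega-\lambda},\qquad N_\infty=0 .$$
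If $F$ is compact, Lemma 3.1 shows that any $x_k$ and $y_k\to0$ have a subsequence along which
$$N(x_k+y_k\omega)\to N_\lambda(\omega)\quad\text{locally uniformly on }\mathbb H,\tag{3.1}$$
where $\operatorname{Im}\lambda\le0$ or $\lambda=\infty$. Here $\lambda$ is the zero of $\Phi'$. The next lemma says that a zero which is visible at one small scale stays visible at all larger scales, up to a fixed one.

**Lemma 3.2.** *If $F$ is compact, there is $y_0>0$ with the following property. If $|N(x+iy)|\ge1/2$, then $|N(x+is)|\ge1/2$ whenever $2y\le s\le y_0$.*

*Proof.* If $|N_\lambda(i)|\ge1/2$, then $1+|\lambda|^2\le|i-\lambda|^2\le4$. Hence
$$|N_\lambda(it)|\ge\frac t{t+\sqrt3}\ge\frac2{2+\sqrt3}>\frac12\qquad(t\ge2).$$
By (3.1) and an argument by contradiction, there is $y_0$ such that, for $y\le y_0$, the inequality $|N(x+iy)|\ge1/2$ implies $|N(x+is)|\ge1/2$ for $2y\le s\le4y$. Apply this successively at $y,2y,4y,\dots$. ∎

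*Proof of Theorem 1.3.* Assume that $F$ is compact, and let
$$Z=\{x\in\mathbb R:\ |N(x+is)|\ge1/2\text{ for all }0<s\le y_0\}.$$
This set is closed and $2\pi$-periodic. The only $\lambda$ with $|N_\lambda(it)|\ge1/2$ for all $t>0$ is $\lambda=0$. So (3.1) gives, locally uniformly,
$$N(x+y\omega)\to N_0(\omega)\quad\text{as }y\to0,\qquad x\in Z.\tag{3.2}$$

We claim the following.

$(*)$ *If $x_k\to x$, $y_k\to0$ and $|N(x_k+iy_k)|\ge1/2$, then $x\in Z$ and $|x_k-x|=O(y_k)$.*

Indeed, Lemma 3.2 gives $|N(x_k+is)|\ge1/2$ for $2y_k\le s\le y_0$, so $x\in Z$ by continuity. Suppose that $|x_k-x|/y_k\to\infty$ along a subsequence. Then (3.2), with $y=|x_k-x|$, gives $|N_0(\pm1+it)|\ge1/2$ for every $t>0$. This is false for small $t$, and $(*)$ follows.

The set $Z$ has no accumulation point. For if $x_k\in Z\setminus\{x\}$ tended to $x$, the choice $y_k=|x_k-x|^2$ would contradict $(*)$. Thus $e^{iZ}$ is a finite set $\{\zeta_1,\dots,\zeta_n\}$. Put
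$$Q(z)=\prod_{j=1}^n(1-\bar\zeta_jz),\qquad g=\log(\psi/Q),$$
and let $N^Q$ be defined like $N$, with $Q$ in place of $\psi$. Since
$$N(\omega)-N^Q(\omega)=-\operatorname{Im}\omega\;e^{i\omega}g'(e^{i\omega}),$$
it suffices to show that $(N-N^Q)(x_k+iy_k)\to0$ whenever $y_k\to0$. By periodicity and passage to subsequences, we may assume that $x_k\to x$, that (3.1) holds, and that one of the following two cases occurs.

In the first case, $x\in Z$ and $(x_k-x)/y_k$ tends to a real number $t$. Then $N(x_k+iy_k)$ and $N^Q(x_k+iy_k)$ both tend to $N_0(t+i)$, by (3.2) and by direct computation respectively.

In the second case, $\operatorname{dist}(x_k,Z)/y_k\to\infty$. Then $N^Q(x_k+iy_k)\to0$. If $\lambda$ were finite, we would have $|N_\lambda(it)|>1/2$ for some large $t$, and $(*)$ applied to $x_k+ity_k$ would give a contradiction. So $\lambda=\infty$, and $N(x_k+iy_k)\to0$ as well. This proves that $g\in\mathcal B_0$.

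Conversely, assume (1.1) with $g\in\mathcal B_0$. Then $N-N^Q\to0$ uniformly as $\operatorname{Im}\omega\to0$. The derivative of any limit map is therefore a constant or a multiple of $\omega-\lambda$ with $\lambda$ real. So each limit domain is a half-plane or the complement of a ray, and $F$ is compact by Theorem 2.4. ∎

## 4. Schatten class case

Either condition in Theorem 1.4 implies (1.1) with $g\in\mathcal B_0$. We may therefore assume throughout this section that
$$\psi=QE,\qquad Q(z)=\prod_{j=1}^n(1-\bar\zeta_jz),\qquad E=e^g,\qquad g\in\mathcal B_0,$$
with distinct $\zeta_j$, and prove that $F\in S_p$ if and only if $g\in B_p$.

As in [LR], the unitary map $f\mapsto(f\circ\varphi)\psi$ carries the form $\int_\Omega f_1f_2\,dA$ to the form $\int_{\mathbb D}f_1f_2\,(\bar\psi/\psi)\,dA$. Let $b$ be the Bergman projection of $\psi/\bar\psi$ on $\mathbb D$. It is a Bloch function. In the standard orthonormal basis, the complex conjugate of the matrix of this form is
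$$\Big(\sqrt{(j+1)(k+1)}\;\frac{\hat b(j+k)}{j+k+1}\Big)_{j,k\ge0}.$$
The theorem of Peller and Semmes on weighted Hankel matrices [Pe, Chapter 6] states that such a matrix lies in $S_p$, $0<p<\infty$, exactly when $b\in B_p$. Thus
$$F\in S_p\iff b\in B_p.\tag{4.1}$$
Our task is to pass between $b$ and $g$.

Write $\delta(z)=1-|z|^2$. For a dyadic arc $I$ of normalized length $|I|\le1$, let
$$W_I=\{re^{it}:e^{it}\in I,\ |I|/2<1-r\le|I|\}.$$
For a function $u$ on $\mathbb D$, put $u(I)=\sup_{W_I}|u|$. Let $\mathcal L^p$ be the space of $u$ with $\sum_Iu(I)^p<\infty$. We also use the truncated quantities
$$\|u\|_{p,\epsilon}=\Big(\sum_{|I|\ge\epsilon}u(I)^p\Big)^{1/p}.$$
The spaces $\mathcal L^p$ increase with $p$ and satisfy Hölder's inequality, and $\delta^s\in\mathcal L^p$ when $sp>1$. By subharmonicity, if $m>1/p$, then a holomorphic $f$ lies in $B_p$ exactly when $\delta^mf^{(m)}\in\mathcal L^p$.

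The function $g$ is a polynomial plus a function of arbitrarily small Bloch norm. So for every $\kappa>0$,
$$\Big|\frac{E(z)}{E(a)}\Big|\le C_\kappa\Big(\frac{|1-\bar az|^2}{\delta(a)\delta(z)}\Big)^{\kappa}.\tag{4.2}$$
The zeros of $Q$ are simple, so $|Q|\ge c\delta$ and $|Q(z)/Q(a)|\le C|1-\bar az|/\delta(a)$. Taking $\kappa=1/2$, we get
$$\Big|\frac{\psi(z)}{\psi(a)}\Big|\le C\,\frac{|1-\bar az|^2}{\delta(a)^{3/2}\delta(z)^{1/2}} .\tag{4.3}$$
It also follows from (4.2) that $\psi\in A^4(\mathbb D)$ and $1/\psi\in A^{4/3}(\mathbb D)$.

Finally, let $R^mf=(z^{m+1}f)^{(m)}/(m!\,z)$. This is a differential operator of order $m$ with polynomial coefficients. For $1<q<\infty$ we have
$$\int_{\mathbb D}f\bar h\,dA=\int_{\mathbb D}\delta^m\,R^mf\;\bar h\,dA,\qquad f\in A^q(\mathbb D),\quad h\in A^{q'}(\mathbb D).\tag{4.4}$$
One checks this on monomials and extends it using the standard bound $\|\delta^mR^mf\|_{L^q}\le C\|f\|_{L^q}$.

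We begin with a form of the Schur test.

**Lemma 4.1.** *If $s>\max(1,1/p)$ and $t>1$, then the operator*
$$T_{s,t}u(a)=\int_{\mathbb D}\frac{\delta(a)^s\delta(z)^{t-2}}{|1-\bar az|^{s+t}}\,|u(z)|\,dA(z)$$
*maps $\mathcal L^p$ into itself.*

*Proof.* We have $(T_{s,t}u)(I)\le C\sum_Jk_{IJ}\,u(J)$, where
$$k_{IJ}=\frac{|I|^s|J|^t}{(|I|+|J|+\operatorname{dist}(I,J))^{s+t}} .$$
Let $q=\min(1,p)$. Sum first over arcs of a given length and then over lengths. This gives $\sum_Jk_{IJ}\le C$ because $t>1$, and $\sum_Ik_{IJ}^q\le C$ because $qs>1$. For $p\le1$ the second bound suffices. For $p>1$ we apply the Schur test. ∎

Set
$$u_j=\delta^j\,|\psi^{(j)}/\psi|,\qquad v_j=\delta^j\,|E^{(j)}/E|.$$
All these functions are bounded, since $\log\psi$ and $g$ are Bloch functions.

**Lemma 4.2.** (i) *If $j\ge1$ and $q(j-\frac12)>1$, then $\|v_j\|_{q,\epsilon}\le C(1+\|v_{j+1}\|_{q,\epsilon})$, with $C$ independent of $\epsilon$.*

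(ii) *If $m>2/p$, then $g\in B_p$ if and only if $v_m\in\mathcal L^p$.*

*Proof.* (i) The radius from $0$ to a point of $W_I$ passes through the boxes $W_J$ with $J\supseteq I$. Integrate $E^{(j+1)}$ along it and use (4.2) with $\kappa=1/2$. This gives
$$v_j(I)\le C|I|^{j-1/2}+C\sum_{J\supseteq I}\Big(\frac{|I|}{|J|}\Big)^{j-1/2}v_{j+1}(J).$$
The first term is in $\ell^q$. The term with $|J|=2^k|I|$ has truncated $\ell^q$ norm at most
$$C\,2^{-k(j-1/2-1/q)}\,\|v_{j+1}\|_{q,\epsilon}.$$
These bounds decay geometrically in $k$, which proves (i).

(ii) The function $g^{(m)}$ is a linear combination of products $\prod_i(E^{(j_i)}/E)$ with $j_i\ge1$ and $\sum_i j_i=m$. If $v_m\in\mathcal L^p$, then repeated use of (i) with $q=pm/j$ gives $v_j\in\mathcal L^{pm/j}$ for $1\le j\le m$. Hölder's inequality then gives $\delta^mg^{(m)}\in\mathcal L^p$.

Conversely, $E^{(m)}/E$ is a linear combination of products $\prod_ig^{(j_i)}$ with $j_i\ge1$ and $\sum_i j_i=m$. If $g\in B_p\subset B_{pm/j}$, then $\delta^jg^{(j)}\in\mathcal L^{pm/j}$ for $1\le j\le m$. Hölder's inequality applies again. ∎

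For the rest of the section, fix an integer $m>n+3+3/p$. The next proposition removes the cusps.

**Proposition 4.3.** *If $u_m$ and $u_{m+1}$ belong to $\mathcal L^p$, then so does $v_m$.*

*Proof.* For $n=0$ we have $v_m=u_m$, so let $n\ge1$. For $\eta>0$, let $\Gamma=\{z\in\mathbb D:\delta(z)\ge\eta|Q(z)|\}$. Outside a compact subset of $\mathbb D$, this set lies in Stolz angles at the points $\zeta_j$. In particular it meets boundedly many boxes of each generation.

We first show that $1_\Gamma v_m\in\mathcal L^p$. In this part constants may depend on $\eta$. Let $\zeta$ be one of the $\zeta_j$, let $a\in\Gamma$ be near $\zeta$, and put $z_t=\zeta+t(a-\zeta)$ for $0<t\le1$. Then
$$\delta(z_t)\approx|z_t-\zeta|\approx t\delta(a),\qquad|1-\bar az_t|\approx\delta(a).$$
By (4.2), $|\psi(z_t)|\le Ct^{1/2}|\psi(a)|$. Hence the function $G(z)=\psi(z)/(z-\zeta)$ satisfies $G(a)=\int_0^1\psi'(z_t)\,dt$, and the integral converges locally uniformly in $a$. Differentiation gives
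$$G^{(m)}(a)=\int_0^1t^m\psi^{(m+1)}(z_t)\,dt .$$
Near $\zeta$, the quotient $E/G$ is holomorphic and zero-free, and each $\delta^jG^{(j)}/G$ is bounded. By Leibniz's rule,
$$v_m(a)\le\delta(a)^m\Big|\frac{G^{(m)}(a)}{G(a)}\Big|+C\delta(a)\le C\int_0^1t^{-1/2}u_{m+1}(z_t)\,dt+C\delta(a).$$

Let $U_l=\max_{|I|=2^{-l}}u_{m+1}(I)$, so that $(U_l)\in\ell^p$. If $a$ lies in a box of generation $k$, the last expression is at most
$$C\sum_{l\ge0}2^{-|l-k|/2}U_l+C2^{-k}.$$
This sequence is in $\ell^p$, and so $1_\Gamma v_m\in\mathcal L^p$.

Outside $\Gamma$, Leibniz's rule for $\psi=QE$ gives
$$v_m\le u_m+C\sum_{j=1}^n\frac{\delta^j}{|Q|}\,v_{m-j}\le u_m+C\eta\sum_{j=1}^nv_{m-j},$$
where $C$ does not depend on $\eta$. Since $p(m-n-\frac12)>1$, Lemma 4.2(i) applies to each term of the sum. Combining the two regions, we obtain
$$\|v_m\|_{p,\epsilon}\le C_\eta+C\eta\,\|v_m\|_{p,\epsilon},$$
with both constants independent of $\epsilon$. The truncated norms are finite. Choose $\eta$ with $C\eta\le1/2$, absorb the last term, and let $\epsilon\to0$. ∎

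*Proof of Theorem 1.4.* Suppose that $F\in S_p$. By (4.1), $b\in B_p$. The function $\gamma=\delta^mR^mb$ then lies in $\mathcal L^p$. Indeed, the terms $\delta^mb^{(j)}$ with $j>1/p$ do, and the other terms are $O(\delta^{m-j-1})$ with $m-j-1>1/p$.

Let $l\in\{m,m+1\}$ and $h(z)=z^l\psi(z)(1-\bar az)^{-l-2}$, so that $h\in A^2(\mathbb D)$. Differentiating the reproducing formula and using (4.4), we find
$$\frac{\psi^{(l)}(a)}{(l+1)!}=\int_{\mathbb D}\frac{\psi}{\bar\psi}\,\bar h\,dA=\int_{\mathbb D}b\,\bar h\,dA=\int_{\mathbb D}\gamma\,\bar h\,dA .$$
By (4.3), this implies $u_l\le C\,T_{l-3/2,\,3/2}\,\gamma$. Lemma 4.1 gives $u_m,u_{m+1}\in\mathcal L^p$. Proposition 4.3 and Lemma 4.2(ii) now show that $g\in B_p$.

Conversely, suppose that $g\in B_p$. Put $\gamma_1=\delta^mR^m\psi/\bar\psi$. Leibniz's rule and the bound $|Q|\ge c\delta$ give
$$|\gamma_1|\le Cv_m+C\sum_{j=0}^{m-1}\delta^{m-1-j}v_j .$$
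The terms with $j>2/p$, and $v_m$ itself, lie in $\mathcal L^p$ by Lemma 4.2(ii). The others do because $v_j$ is bounded and $m-1-j>1/p$. Thus $\gamma_1\in\mathcal L^p$.

Now take $h(z)=z^m\psi(z)^{-1}(1-\bar az)^{-m-2}$, which belongs to $A^{4/3}(\mathbb D)$. By the definition of $b$ and by (4.4),
$$\frac{b^{(m)}(a)}{(m+1)!}=\int_{\mathbb D}\psi\,\bar h\,dA=\int_{\mathbb D}\frac{\bar z^m\,\gamma_1(z)}{(1-a\bar z)^{m+2}}\,dA(z).$$
Hence $\delta^m|b^{(m)}|\le C\,T_{m,2}\gamma_1$. Lemma 4.1 gives $b\in B_p$, and (4.1) gives $F\in S_p$. ∎

## 5. Concluding remarks

We have not characterized compactness for infinitely connected domains whose complement is not uniformly perfect. Theorem 1.2 does not extend to them as stated. One can remove from $\mathbb D$ a discrete set for which some limit domain is the complement of a lattice, while $A^2$ is unchanged and $F$ still has rank one. A criterion for all domains must ignore sets of capacity zero, so it will need a notion of limit domain that involves capacity.

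It would also be interesting to extend Theorem 1.4 to all domains with uniformly perfect complement. A natural candidate is the $p$-summability, over the Whitney squares of $\Omega$, of a suitable distance from the rescaled domain to the list in Theorem 1.2. Our argument relies on the factorization (1.1) and does not give this.
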